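\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{An elementary proof of the Hansmann--Katriel inequalities for non-selfadjoint Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lieb--Thirring-type bounds of Hansmann and Katriel for complex Jacobi operators, for all $p\geq 1$, in a stronger form and with explicit constants. The argument rests on Gram--Schmidt orthonormalisation in a weighted inner product and on Bessel's inequality. It needs no determinants, Schatten classes or complex function theory.
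\end{abstract}

\section{Introduction and Results}

Given bounded complex sequences $\{a_k\}$, $\{b_k\}$, $\{c_k\}$, consider the Jacobi operator on $l^2(\mz)$,
$$(Ju)(k)=a_{k-1}u(k-1)+b_ku(k)+c_ku(k+1).$$
The choice $a_k=c_k\equiv1$, $b_k\equiv0$ gives the free operator $J_0$, whose spectrum is $[-2,2]$. We measure the size of $J-J_0$ by the sequence $d=\{d_k\}$,
$$d_k=\max\big(|a_{k-1}-1|,|a_k-1|,|b_k|,|c_{k-1}-1|,|c_k-1|\big).$$
If $d\in l^p(\mz)$ with $p<\infty$, then $J-J_0$ is compact, and the part of the spectrum of $J$ outside $[-2,2]$ is a set $\sigma_d(J)$ of isolated eigenvalues of finite algebraic multiplicity. Writing
$$\delta(\lambda)=\dist(\lambda,[-2,2]),$$
we shall prove the following.

\begin{thm}\label{main}
Let $p\geq1$ and $0<s<\frac12$. If $d\in l^p(\mz)$, then
\begin{equation}\label{eq:main}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta(\lambda)^p}{|\lambda^2-4|^{s}}\leq\frac{2\cdot6^p}{(1-2s)^2}\,\|d\|_{l^p}^p .
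\end{equation}
\end{thm}

\begin{rem}
All sums over eigenvalues take algebraic multiplicities into account. The range of $s$ is sharp: B\"ogli and \v Stampach \cite[Theorem 3]{BS} showed that for $p\geq1$ and $s\geq\frac12$ no such bound holds, whatever the constant.
\end{rem}

Theorem \ref{main} contains the main result of Hansmann and Katriel, which reads as follows.

\begin{thm_nonumber}[\cite{HK}, Theorem 1]
Let $0<\tau<1$. For $p>1$ and $d\in l^p(\mz)$,
\begin{equation}\label{eq:HK1}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta(\lambda)^{p+\tau}}{|\lambda^2-4|^{\frac12}}\leq C(p,\tau)\|d\|_{l^p}^p,
\end{equation}
and for $d\in l^1(\mz)$,
\begin{equation}\label{eq:HK2}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta(\lambda)^{1+\tau}}{|\lambda^2-4|^{\frac12+\frac\tau4}}\leq C(\tau)\|d\|_{l^1}.
\end{equation}
\end{thm_nonumber}

Indeed, $\delta(\lambda)\leq|\lambda\pm2|$, so that $\delta(\lambda)^\tau\leq|\lambda^2-4|^{\tau/2}$. Hence (\ref{eq:main}) with $s=\frac12-\frac\tau2$ gives (\ref{eq:HK1}), even for $p=1$, with $C(p,\tau)=2\cdot6^p\tau^{-2}$. The choice $p=1$, $s=\frac12-\frac\tau4$ gives (\ref{eq:HK2}) with $C(\tau)=48\tau^{-2}$.

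The proof in \cite{HK} identifies the eigenvalues with the zeros of a regularised determinant. The growth of this function is controlled by Schatten norm estimates at complex spectral parameters, and its zeros by a refinement of a theorem of Borichev, Golinskii and Kupin \cite{BGK}. Christiansen and Zinchenko \cite{CZ} extended the result to finite gap backgrounds. For $p=1$, Golinskii \cite{G} bounded the left-hand side of (\ref{eq:main}) in terms of $\sum_k(|b_k|+|1-a_kc_k|)$. He estimates the determinant by means of Jost solutions and then applies the same theorem on zeros. We know of no earlier proof of (\ref{eq:HK1}) and (\ref{eq:HK2}) in the full range of $p$ that avoids such a theorem.

The closest precursor of our method is due to Hansmann \cite{H}. Adapting an argument of Bouldin \cite{Bo}, he used a Schur basis to give a very short proof of $\sum\delta(\lambda)^p\leq C(p)\|d\|_{l^p}^p$. This is the case $s=0$, which has no weight at $\pm2$ and implies neither (\ref{eq:HK1}) nor (\ref{eq:HK2}). We obtain the weight by replacing the Schur basis with \emph{two} bases, both orthonormal for the inner product defined by $(r+2-J_0)^{1/2}$. The resulting identity, Lemma \ref{lem:two}, is the new ingredient, and the others are familiar. Triangularising with two bases is the idea of the generalised Schur decomposition \cite{MS}. Density bounds for families that are orthonormal in a Sobolev norm appear in Lieb \cite{L}. The final integration over the shift $r$ follows the treatment of Schr\"odinger operators in \cite{H}.

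The paper \cite{HK} contains a second inequality, valid for $p\geq\frac32$ and $0<\tau<1$, which was later refined by B\"ogli and Petpradittha \cite{BP}. It is derived from bounds of Golinskii and Kupin \cite{GK}, which reduce the problem to the selfadjoint inequalities of Hundertmark and Simon \cite{HS} by the method of \cite{FLLS}. That reduction needs the convexity of $x^{p-1/2}$; see \cite{BP2} for a discussion of this obstacle for Schr\"odinger operators. As a by-product, our argument gives the second inequality for every $p>1$.

\begin{thm}\label{second}
Let $p>1$ and $\tau>0$. If $d\in l^p(\mz)$, then
$$\sum_{\lambda\in\sigma_d(J)}\frac{\delta(\lambda)^{p+\tau}}{|\lambda^2-4|^{\frac12+\tau}}\leq C(p,\tau)\|d\|_{l^p}^p .$$
\end{thm}

Section \ref{prelim} records three elementary facts, and Section \ref{linalg} contains the lemma on two bases. Theorem \ref{main} is proved in Section \ref{proof1}, without using any of the results quoted above. Section \ref{proof2}, which is not needed for (\ref{eq:main})--(\ref{eq:HK2}), treats Theorem \ref{second}.

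\section{Preliminaries}\label{prelim}

Inner products are linear in the first argument, and $\{e_k\}$ is the standard basis of $l^2(\mz)$.

\medskip
\noindent 1. The matrix of $V=J-J_0$ is tridiagonal, and $|V_{jk}|\leq\min(d_j,d_k)$. Thus $2|V_{jk}u(k)v(j)|\leq d_k|u(k)|^2+d_j|v(j)|^2$, and summing over $|j-k|\leq1$ gives
\begin{equation}\label{eq:V}
|\langle Vu,v\rangle|\leq\frac32\sum_kd_k\big(|u(k)|^2+|v(k)|^2\big).
\end{equation}

\noindent 2. Conjugation by the unitary map $u(k)\mapsto(-1)^ku(k)$ turns $-J$ into the Jacobi operator with coefficients $a_k,-b_k,c_k$, which has the same sequence $d$. Moreover, $|\lambda^2-4|\geq\min(|\lambda-2|,|\lambda+2|)$, because the larger factor is at least $2$. It is therefore enough to prove Theorems \ref{main} and \ref{second} with $|\lambda-2|$ in place of $|\lambda^2-4|$ and with half the constant.

\medskip
\noindent 3. Let $S$ be selfadjoint with $0<m\leq S\leq M$. We call a family \emph{$S$-orthonormal} if it is orthonormal for the inner product $\langle u,v\rangle_S=\langle Su,v\rangle$. Each member $u_n$ of such a family satisfies
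\begin{equation}\label{eq:norms}
\|u_n\|^2\leq m^{-1},\qquad\|Su_n\|^2\leq M .
\end{equation}
In $l^2(\mz)$ we have $u_n(k)=\langle u_n,S^{-1}e_k\rangle_S$, so Bessel's inequality yields
\begin{equation}\label{eq:bessel}
\sum_n|u_n(k)|^2\leq\langle S^{-1}e_k,e_k\rangle .
\end{equation}

\section{Linear algebra}\label{linalg}

\begin{lemma}\label{lem:two}
Let $B$ and $S$ be bounded operators on a Hilbert space, where $S$ is selfadjoint with $0<m\leq S\leq M$. Let $E_0\subset E_1\subset\dots\subset E_N$ be subspaces with $\dim E_n=n$, and let $\mu_1,\dots,\mu_N\in\mc$ satisfy $(B-\mu_n)E_n\subset E_{n-1}$. Then there are two $S$-orthonormal families $\{u_n\}_{n=1}^N$, $\{v_n\}_{n=1}^N$ and numbers $\alpha_n\in[m,M]$ such that
\begin{equation}\label{eq:two}
\mu_n-\alpha_n^2=\alpha_n\langle(B-S^2)u_n,v_n\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By the Gram--Schmidt process, choose $S$-orthonormal families such that $u_1,\dots,u_n$ span $E_n$ and $v_1,\dots,v_n$ span $S^{-1}E_n$, for every $n$. In terms of the original inner product we then have
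$$Su_n\perp E_{n-1},\qquad v_n\perp E_{n-1}.$$
Since $Sv_n\in E_n$, there is a number $\alpha_n$ with $Sv_n-\alpha_nu_n\in E_{n-1}$. After multiplying $v_n$ by a unimodular constant, we may assume $\alpha_n\geq0$. Taking the inner product of $Sv_n-\alpha_nu_n$ with $v_n$ and with $Su_n$, we find
$$\alpha_n\langle u_n,v_n\rangle=1,\qquad\langle Sv_n,Su_n\rangle=\alpha_n .$$
By (\ref{eq:norms}) and the Cauchy--Schwarz inequality, $m\leq\alpha_n\leq M$. Finally, $(B-\mu_n)u_n$ lies in $E_{n-1}$ and so is orthogonal to $v_n$. Hence
\[\langle(B-S^2)u_n,v_n\rangle=\mu_n\langle u_n,v_n\rangle-\langle Su_n,Sv_n\rangle=\frac{\mu_n}{\alpha_n}-\alpha_n .\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

The theorem is an integrated form of the following estimate for discs centred at the endpoint $2$.

\begin{lemma}\label{lem:disc}
Let $p\geq1$ and $d\in l^p(\mz)$. Then for every $r>0$,
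\begin{equation}\label{eq:disc}
\sum_{\lambda\in\sigma_d(J),\;|\lambda-2|\leq r}\delta(\lambda)^p\leq6^p\|d\|_{l^p}^p\int_0^1\min\Big(1,\frac{\sqrt r}{x}\Big)\,dx .
\end{equation}
\end{lemma}

Granting this for the moment, multiply (\ref{eq:disc}) by $sr^{-s-1}$ and integrate over $r\in(0,\infty)$. All terms are nonnegative, and for $0<s<\frac12$,
$$\int_{|\lambda-2|}^\infty\frac{s\,dr}{r^{s+1}}=\frac1{|\lambda-2|^{s}},\qquad
\int_0^\infty\min\Big(1,\frac{\sqrt r}{x}\Big)\frac{s\,dr}{r^{s+1}}=\frac{x^{-2s}}{1-2s}.$$
Consequently,
$$\sum_{\lambda\in\sigma_d(J)}\frac{\delta(\lambda)^p}{|\lambda-2|^s}\leq\frac{6^p\|d\|_{l^p}^p}{1-2s}\int_0^1x^{-2s}\,dx=\frac{6^p}{(1-2s)^2}\|d\|_{l^p}^p .$$
By item 2 of Section \ref{prelim}, this proves Theorem \ref{main}.

\subsection{Proof of Lemma \ref{lem:disc}}

It suffices to bound the sum over an arbitrary finite set of eigenvalues in the disc $|\lambda-2|\leq r$. The sum of their root subspaces is finite-dimensional and invariant under $J$. Putting $J$ in triangular form on this space, we obtain an enumeration $\lambda_1,\dots,\lambda_N$ of these eigenvalues, with multiplicity, and nested subspaces $E_n$ with $\dim E_n=n$ and $(J-\lambda_n)E_n\subset E_{n-1}$.

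We apply Lemma \ref{lem:two} to
$$S=(r+2-J_0)^{1/2},\qquad B=r+2-J,\qquad\mu_n=r+2-\lambda_n,$$
with $m=\sqrt r$ and $M=\sqrt{r+4}$. The numbers $x_n=r+2-\alpha_n^2$ lie in $[-2,2]$, and (\ref{eq:two}) becomes
$$\lambda_n-x_n=\alpha_n\langle Vu_n,v_n\rangle .$$
Put $t_n=|\lambda_n-x_n|$. Then $\alpha_n^2\leq r+|2-\lambda_n|+t_n\leq2r+t_n$. Since $t/\sqrt{2r+t}$ increases with $t\geq0$, and $\delta(\lambda_n)\leq\min(t_n,r)$, it follows that
$$|\langle Vu_n,v_n\rangle|\geq\frac{t_n}{\sqrt{2r+t_n}}\geq\frac{\delta(\lambda_n)}{\sqrt{2r+\delta(\lambda_n)}}\geq\frac{\delta(\lambda_n)}{\sqrt{3r}} .$$
Together with (\ref{eq:V}) and $3\sqrt3<6$, this gives
\begin{equation}\label{eq:key}
\delta(\lambda_n)\leq6\sum_kd_kw_{nk},\qquad\text{where}\quad w_{nk}=\frac{\sqrt r}2\big(|u_n(k)|^2+|v_n(k)|^2\big).
\end{equation}
By (\ref{eq:norms}) we have $\sum_kw_{nk}\leq1$, so H\"older's inequality and (\ref{eq:bessel}) yield
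$$\sum_n\delta(\lambda_n)^p\leq6^p\sum_kd_k^p\sum_nw_{nk}\leq6^p\sum_kd_k^p\,\sqrt r\,\langle S^{-1}e_k,e_k\rangle .$$
In terms of Fourier series, $J_0$ is multiplication by $2\cos\theta$. As $2-2\cos\pi x\geq x^2$ for $0\leq x\leq1$, we obtain
\begin{equation}\label{eq:fourier}
\sqrt r\,\langle S^{-1}e_k,e_k\rangle=\int_0^1\frac{\sqrt r\,dx}{\sqrt{r+2-2\cos\pi x}}\leq\int_0^1\min\Big(1,\frac{\sqrt r}x\Big)\,dx ,
\end{equation}
and (\ref{eq:disc}) follows. \qed

\section{Proof of Theorem \ref{second}}\label{proof2}

Here we use one external result, the trace inequality of Lieb and Thirring \cite{LT} (see also Araki \cite{A}): if $X$ and $Y$ are bounded nonnegative operators and $q\geq1$, then $\tr\big[(XYX)^q\big]\leq\tr(X^qY^qX^q)$.

We keep the notation of the preceding proof and put $q=(1+p)/2\in(1,p)$. As in \cite{LT}, we cut the perturbation at a level $h>0$. Let $Y$ be the diagonal operator with entries $(d_k-h)_+$, where $x_+=\max(x,0)$; it has finite rank. From (\ref{eq:key}) and $\sum_kw_{nk}\leq1$ we get
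$$(\delta(\lambda_n)-6h)_+\leq3\sqrt r\,\big(\langle Yu_n,u_n\rangle+\langle Yv_n,v_n\rangle\big).$$
The vectors $f_n=S^{1/2}u_n$ are orthonormal, and $\langle Yu_n,u_n\rangle=\langle Tf_n,f_n\rangle$ with $T=S^{-1/2}YS^{-1/2}$. By Jensen's inequality and the trace inequality,
$$\sum_n\langle Yu_n,u_n\rangle^q\leq\tr T^q\leq\sum_k(d_k-h)_+^q\,\langle S^{-q}e_k,e_k\rangle ,$$
and the same holds for $\{v_n\}$. Arguing as in (\ref{eq:fourier}),
$$r^{q/2}\langle S^{-q}e_k,e_k\rangle\leq\int_0^\infty\min\Big(1,\frac{\sqrt r}x\Big)^q dx=\frac{q\sqrt r}{q-1}.$$
Therefore, for all $r,h>0$,
\begin{equation}\label{eq:cut}
\sum_{\lambda\in\sigma_d(J),\;|\lambda-2|\leq r}(\delta(\lambda)-6h)_+^q\leq\frac{6^qq}{q-1}\,\sqrt r\,\sum_k(d_k-h)_+^q .
\end{equation}
Multiply (\ref{eq:cut}) by $h^{p+\tau-q-1}r^{-\frac32-\tau}$ and integrate over the region $0<6h<r$. Since $\delta(\lambda)\leq|\lambda-2|$, an eigenvalue $\lambda$ contributes
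$$\int_0^{\delta(\lambda)/6}(\delta(\lambda)-6h)^qh^{p+\tau-q-1}\,dh\int_{|\lambda-2|}^\infty\frac{dr}{r^{\frac32+\tau}}=C_1\frac{\delta(\lambda)^{p+\tau}}{|\lambda-2|^{\frac12+\tau}}$$
to the left-hand side. On the right, apart from the constant in (\ref{eq:cut}), the index $k$ contributes
$$\int_0^{d_k}(d_k-h)^qh^{p+\tau-q-1}\Big(\int_{6h}^\infty\frac{dr}{r^{1+\tau}}\Big)dh=C_2\,d_k^p .$$
The constants $C_1,C_2$ depend only on $p$ and $\tau$, and they are positive and finite because $p>q$ and $\tau>0$. By item 2 of Section \ref{prelim}, this proves Theorem \ref{second}. \qed

\end{document}
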